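# Mazur manifolds, corks and the Casson invariants of acyclic shadows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Naoe's theorems on Mazur type manifolds and corks whose shadows have one or two true vertices. For an acyclic special shadow, we show that the Casson invariant of the boundary is a linear function of the gleams, with coefficients read from the polyhedron alone. We also determine exactly which 4-manifolds built on Bing's house are of Mazur type.

## 1. Introduction

Two homeomorphic closed simply connected smooth 4-manifolds differ by regluing a contractible piece along an involution of its boundary [Mat96, CFHS96], and the piece may be taken to be Stein [AM98]. Such pieces are called *corks*. The earliest one, due to Akbulut [Akb91], is a Mazur manifold, and Akbulut and Yasui [AY08] placed it in an infinite family.

Turaev's *shadows* [Tur94] measure how simple such examples are. A shadow is a 2-dimensional spine whose regions carry half-integers, the *gleams*, from which the 4-manifold can be rebuilt. The least number of true vertices in a shadow is the *shadow complexity*. Naoe [Nao18] found infinite families of Mazur type manifolds and corks on shadows with one or two true vertices. Our purpose is to prove his theorems more simply.

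By work of Ikeda [Ike71, Ike72], exactly two acyclic special polyhedra have one true vertex: the abalone $A$ and a polyhedron $\tilde A$. Each has a region $e_1$ with one side and a region $e_2$ with five. We write $A(m,n)$ and $\tilde A(m,n-\frac12)$ for the oriented 4-manifolds with the indicated gleams on $e_1,e_2$, where $m,n\in\mathbb Z$. Let $\lambda$ denote the Casson invariant.

**Theorem 1.1** (Naoe). *We have $\lambda(\partial A(m,n))=-2m$. The manifold $A(m,n)$ is of Mazur type for $m\neq0$, and its oriented homeomorphism type determines $m$.*

**Theorem 1.2** (Naoe).

1. *We have $\lambda(\partial\tilde A(m,n-\frac12))=2m$. The manifold $\tilde A(m,n-\frac12)$ is of Mazur type for $m\ne0$, and its oriented homeomorphism type determines $m$.*
2. *For every $m<0$, the involution $\tilde f_m$ makes $\tilde A(m,-\frac32)$ a cork.*

The map $\tilde f_m$ exchanges the dot and the zero in a symmetric Kirby diagram (Section 3.1). The word "oriented" is implicit in the arXiv version of [Nao18], which we follow. It cannot be dropped, since negating the gleams reverses the orientation. The unoriented type determines $|m|$.

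**Corollary 1.3** (Naoe). *Infinitely many pairwise non-homeomorphic corks have shadow complexity one.*

Bing's house has two true vertices and three regions. Let $B(l,m,n)$ be the 4-manifold with gleams $m,n$ on the two partitions and gleam $l$ on the remaining region.

**Theorem 1.4.**

1. *The manifold $B(l,m,n)$ is of Mazur type if and only if $mn\ne0$.*
2. (Naoe) *For all $m,n<0$, the dot-zero exchange $f_{(m,n)}$ makes $B(0,m,n)$ a cork.*

Naoe obtained the Mazur type property for $|m|,|n|\ge3$ by hyperbolic Dehn filling.

To compute $\lambda$, Naoe converts each shadow into a Kirby diagram, performs a blow-up and an inductive sequence of handle slides, and calculates the Alexander polynomials of two infinite families of ribbon knots. We replace all of this by a general formula (Proposition 3.1) and one Fox derivative. A Kirby diagram is still needed for the corks, since the involutions are defined by one. We read it directly from the definition of the 4-manifold and treat both families together.

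Several ingredients have been used before. Akbulut and Karakurt [AK14] view a change of framing as surgery on a belt circle. In the closest earlier argument, Naoe [Nao] compares Casson invariants within another family of corks by surgery on a twisting circle, using a Seifert surface drawn in a diagram. What we add is that the Fox–Milnor factorization [FM66] gives the difference from the spine alone, and that orientation reversal fixes the constant term.

The final step for corks (Lemma 3.3) is not new. It is the argument of [AM97, AY08], with the Legendrian count of [Nao18] and the two-bridge symmetry used in [Nao]. For Theorem 1.4(1) we use Property R, as do Koda and Naoe [KN20], and incompressible thrice-punctured spheres, which Calcut and Du [CD26] find for Mazur's knot by hyperbolic geometry.

Section 2 fixes the definitions and lists the results we quote. Section 3 contains the proofs.

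## 2. Preliminaries

All 4-manifolds are smooth, compact and oriented.

### 2.1. Shadows

A *special polyhedron* $P$ is a compact connected polyhedron in which the link of every point is a circle, a theta graph or the complete graph $K_4$, and whose corresponding strata form a cell decomposition. The cells of dimension $2,1,0$ are the *regions*, *triple lines* and *true vertices*.

We recall Turaev's reconstruction [Tur94, Cos04]. Thicken a neighborhood of the 1-skeleton of $P$ to a possibly non-orientable 3-dimensional handlebody $H$. Let $N$ be the interval bundle over $H$ with oriented total space. Each region $R$ determines a curve $K_R\subset\partial H\subset\partial N$. Its neighborhood in $\partial H$, the *reference band*, is an annulus or a Möbius band. A *gleam* assigns to $R$ a number $\mathrm{gl}(R)$ in $\mathbb Z$ or in $\mathbb Z+\frac12$, respectively.

The manifold $M(P,\mathrm{gl})$ is $N$ with a 2-handle along each $K_R$, framed by the reference band with $\mathrm{gl}(R)$ extra right-handed full twists. Thus its handles correspond to the cells of $P$. The fiberwise reflection of $N$ fixes $H$ and reverses the orientation, so

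$$M(P,-\mathrm{gl})\cong-M(P,\mathrm{gl}).\tag{1}$$

This definition is already a handle diagram in ball notation. Each true vertex gives a 0-handle with a planar $K_4$ in its boundary. The vertices of $K_4$ are feet of 1-handles, its edges are arcs of the curves $K_R$, and the reference bands lie in the plane. Two feet are identified by the orientation-reversing map that preserves the plane and matches the three endpoints as $P$ prescribes.

### 2.2. The three polyhedra

Consider the presentation complexes of

$$\langle a,b\mid a,\ r_\pm\rangle,\qquad r_\pm=b^2ab^{-1}a^{\pm1}.$$

They are simply connected with Euler characteristic $1$, hence contractible. The six corners of the relators form the graph $K_4$ of Figure 1, so both complexes are special.

```
      +----+                      +----+
  1   |    |--------( a+ )--------|    |   1
      |    |          |           |    |
  2   | b- |--------( a- )--------| b+ |   2
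      |    |                      |    |
  3   |    |----------------------|    |   3
      +----+                      +----+
```

*Figure 1. The link of the true vertex. The signs $-$ and $+$ mark the initial and terminal ends of an edge, and $1,2,3$ number the levels.*

The feet $a^\pm$ are identified by the mirror symmetry between them, and the vertical edge belongs to the one-sided region $e_1$.

For $r_+$, the identification of $b^\pm$ permutes the levels cyclically, so $H$ is orientable and both gleams are integers. For $r_-$, it fixes level 1 and exchanges levels 2 and 3. Then $H$ is non-orientable along $b$, which $e_2$ traverses three times, so $\mathrm{gl}(e_2)\in\mathbb Z+\frac12$. These are therefore Ikeda's two polyhedra: $r_+$ gives $A$ and $r_-$ gives $\tilde A$.

The 1-skeleton of Bing's house consists of the boundaries of the two partitions and the circle where the middle floor meets the outer wall. Number the sheets along this circle 1 (upper wall), 2 (floor) and 3 (lower wall). Each partition is two-sided and meets the circle in one true vertex. There one partition joins sheets 1 and 2, and the other joins sheets 2 and 3.

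The diagram of Bing's house thus consists of Figure 1 and an upside-down copy, joined cyclically level by level, with all feet identified by mirror symmetries. The two partitions play symmetric roles, and we give the first one gleam $m$.

### 2.3. Mazur manifolds and corks

A contractible 4-manifold is of *Mazur type* if it is $S^1\times D^3$ with one 2-handle attached and its boundary is not $S^3$. A *cork* is a contractible Stein domain with a boundary involution that extends to a homeomorphism of the domain but to no diffeomorphism.

We quote five standard results. Theorems 1.1 and 1.2(1) use only the first.

- **(F1)** [AMc90] The Casson invariant of oriented homology spheres satisfies $\lambda(S^3)=0$ and $\lambda(-Y)=-\lambda(Y)$. A $(-1)$-surgery on a knot $\gamma$ changes it by $-\frac12\Delta_\gamma''(1)$, where the Alexander polynomial is symmetric and $\Delta_\gamma(1)=1$.
- **(F2)** [Eli90, Gom98] Attaching 2-handles to $S^1\times D^3$ along a Legendrian link, each with framing less than its Thurston–Bennequin number $tb$, gives a Stein domain. In a front, $tb$ is the writhe minus the number of left cusps.
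- **(F3)** [LM98] A Stein domain contains no smoothly embedded sphere of self-intersection $-1$.
- **(F4)** [Fre82, Boy86] Every orientation-preserving homeomorphism of the boundary of a contractible 4-manifold extends to a homeomorphism of the manifold.
- **(F5)** [Gab87] The only knot in $S^3$ with a surgery yielding $S^1\times S^2$ is the unknot.

## 3. Proofs

### 3.1. The case of one true vertex

Let $P$ be any acyclic special polyhedron and $R$ a region. Then $P\setminus R$ is a 2-complex with the homology of a circle. Put $\Lambda=\mathbb Q[t^{\pm1}]$. Homology with coefficients in $\Lambda$ means rational homology of the infinite cyclic cover.

By the exact sequence of this cover, $t-1$ acts surjectively on $H_i(P\setminus R;\Lambda)$ for $i=1,2$. These modules are therefore torsion, with orders that do not vanish at $t=1$. Since $H_2(P\setminus R;\Lambda)$ lies in a free module, it is zero. Let $\delta_R(t)$ be an order of $H_1(P\setminus R;\Lambda)$ with $\delta_R(1)=1$, and set

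$$c_R=\frac12\,\frac{d^2}{dt^2}\Big|_{t=1}\delta_R(t)\,\delta_R(t^{-1}).$$

This number depends only on $P$ and $R$.

**Proposition 3.1.** *For every gleam on an acyclic special polyhedron $P$,*

$$\lambda(\partial M(P,\mathrm{gl}))=-\sum_R c_R\,\mathrm{gl}(R).$$

*Proof.* Fix $R$. Let $\gamma$ be the belt circle of its 2-handle, a knot in the homology sphere $Y=\partial M(P,\mathrm{gl})$. Let $E\simeq P\setminus R$ be the union of all the other handles.

Since $E$ has only handles of index at most 2, we have $H_1(E,\partial E)=0$ for any coefficients. Now $\partial E$ is a surgery on $\gamma$, and the cyclic group $H_1(\partial E)$ maps onto $H_1(E)=\mathbb Z$. So this map is an isomorphism and $\partial E$ is the $0$-surgery. In particular, $H_1(\partial E;\Lambda)$ has order $\Delta_\gamma$. As $H_2(E;\Lambda)=0$, the sequence

$$0\to H_2(E,\partial E;\Lambda)\to H_1(\partial E;\Lambda)\to H_1(E;\Lambda)\to0$$

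is exact. By duality and universal coefficients, its first term is $\mathrm{Ext}^1_\Lambda(H_1(E;\Lambda),\Lambda)$ with $t$ inverted, which has order $\delta_R(t^{-1})$. Hence

$$\Delta_\gamma(t)=\delta_R(t)\,\delta_R(t^{-1}).$$

No unit is needed, because both sides are symmetric and equal $1$ at $t=1$.

Let $\mu$ and $\ell$ be the meridian and the framing curve of $K_R$. Filling along $\ell$ gives $Y$ and filling along $\mu$ gives $\partial E$. So $(\ell,-\mu)$ is an oriented meridian-longitude pair for $\gamma$. Raising $\mathrm{gl}(R)$ by one replaces $\ell$ by $\ell+\mu$, which is $(-1)$-surgery on $\gamma$. By (F1), this changes $\lambda$ by $-c_R$.

Any two gleams differ by integers, so

$$\lambda(\partial M(P,\mathrm{gl}))+\sum_Rc_R\,\mathrm{gl}(R)$$

does not depend on $\mathrm{gl}$. By (1) and (F1), it changes sign when $\mathrm{gl}$ does. It is therefore zero. ∎

*Proof of Theorems 1.1 and 1.2(1).* Removing $e_2$ leaves a complex with fundamental group $\mathbb Z$, so $c_{e_2}=0$.

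Removing $e_1$ leaves the complex of $\langle a,b\mid r_\pm\rangle$. Its abelianization sends $a$ to $t$, and sends $b$ to $t^{-2}$ for $r_+$ and to $1$ for $r_-$. The lifts of $a$ form a maximal tree in the infinite cyclic cover. Thus $\delta_{e_1}$ is the image of the Fox derivative

$$\partial r_\pm/\partial b=1+b-b^2ab^{-1}.$$

This gives the following values.

| | $\delta_{e_1}(t)$ | $\delta_{e_1}(t)\,\delta_{e_1}(t^{-1})$ | $c_{e_1}$ |
|---|---|---|---|
| $A$ | $1-t^{-1}+t^{-2}$ | $t^2-2t+3-2t^{-1}+t^{-2}$ | $2$ |
| $\tilde A$ | $2-t$ | $-2t+5-2t^{-1}$ | $-2$ |

By Proposition 3.1, the Casson invariants are $-2m$ and $2m$. So the oriented boundary determines $m$, and it is not $S^3$ when $m\ne0$. Finally, the manifolds are contractible, and the 2-handle of $e_1$ cancels the 1-handle $a$. This leaves $S^1\times D^3$ with one 2-handle. ∎

We turn to the corks. Stack three coaxial horizontal disks, and let $U$ be their axis, closed up far away. Join the rims of the upper two disks by a vertical band with $p$ right-handed half twists. Join the rims of the lower two by one with $q$ right-handed half twists. The union is a disk, whose boundary we call $K(p,q)$; see Figure 2. Let $W(p,q;k)$ be the 4-manifold obtained by dotting $U$ and giving $K(p,q)$ framing $k$.

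```
 1 ------.   .---------------------
         |   |                              \ /
        [  p  ]                              X
         |   |                              / \
 2 ------'   '-------.   .---------        <   >
                     |   |                  \ /
                    [  q  ]                  X
                     |   |                  / \
 3 ------------------'   '---------
```

*Figure 2. Left: $K(p,q)$ drawn on a cylinder about $U$, with the two sides identified. In ball notation the sides are the feet of the 1-handle. Right: a box labeled $-2$, drawn as a front.*

The two edges of each band are oppositely oriented, so the diagram has writhe $-(p+q)$. If $p$ is even, the upper two disks meet $U$ with opposite signs. The linking number with $U$ is then $\pm1$, and $W(p,q;k)$ is contractible.

**Lemma 3.2.** *For $g\in\mathbb Z+\frac12$, we have $\tilde A(m,g)\cong W(2m,-1;g+\frac32)$.*

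*Proof.* In Figure 1, the identification of $b^\pm$ differs from the mirror symmetry by a half-turn of the sphere $\partial b^+$ about the axis through endpoint 1. We may place endpoints 2 and 3 near the opposite pole. Absorb the half-turn into a collar of the sphere, turning so that strands 2 and 3 receive a right-handed half twist.

This creates one crossing, which read vertically is the box $q=-1$. Relative to the blackboard, the reference bands of strands 2 and 3 each gain a twist $+\frac12$. The band of strand 1, at the other pole, gains $-\frac12$. So the framing of $e_2$ is the blackboard framing plus $g+\frac12$.

Both pairs of feet are now identified by mirror symmetries, and we replace them by dotted circles [GS99, §5.4]. The pair $b^\pm$ gives $U$. Bringing $a^\pm$ together along the vertical edge turns $K_{e_2}$ into $K(0,-1)$, with a dotted circle $C$ around its untwisted band. The writhe is $1$, so the framing is $g+\frac32$. The vertical edge becomes an $m$-framed meridian of $C$.

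Cancel $C$ against this meridian. The band acquires $m$ right-handed full twists, and the framing changes by $m\cdot\mathrm{lk}(K(0,-1),C)^2=0$. ∎

Write $K=K(p,q)$. After a slight tilt of the horizontal arcs, the height has one maximum and one minimum on each of $K$ and $U$. So $K\cup U$ is a two-bridge link. The Klein four-group of the four-punctured bridge sphere extends over both rational tangles and is transitive on the punctures. Hence some orientation-preserving involution of $S^3$ exchanges $K$ and $U$.

Any such involution preserves the $0$-framings and induces an involution $f$ of $\partial W(p,q;0)$, the *dot-zero exchange*. On $\tilde A(m,-\frac32)\cong W(2m,-1;0)$ we denote it by $\tilde f_m$. The next lemma holds for every choice of the symmetry.

**Lemma 3.3.** *If $p,q<0$ and $p$ is even, then $(W(p,q;0),f)$ is a cork.*

*Proof.* The manifold $W=W(p,q;0)$ is contractible, and $f$ extends to a homeomorphism by (F4).

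Since $p,q<0$, the strand descending to the right is the overpass at every crossing of Figure 2. The figure becomes a front once we put a left and a right cusp on each bigon in the boxes. Then

$$tb(K)=(|p|+|q|)-(|p|-1)-(|q|-1)=2,$$

so $W$ is Stein by (F2).

A horizontal circle $\alpha$ above level 1 is a meridian of $U$ with $tb(\alpha)=0$. Attaching a $(-1)$-framed 2-handle to $W$ along $\alpha$ therefore gives a Stein domain. On the other hand, $f$ carries this framed circle to a $(-1)$-framed meridian of $K$, which bounds a disk missing $U$. Attaching the handle there produces a sphere of self-intersection $-1$. A smooth extension of $f$ would make these two manifolds diffeomorphic, contrary to (F3). ∎

*Proof of Theorem 1.2(2).* Apply Lemmas 3.2 and 3.3 with $(p,q)=(2m,-1)$. ∎

*Proof of Corollary 1.3.* The corks $\tilde A(m,-\frac32)$, $m<0$, have distinct nonzero values of $|\lambda|$ and shadow complexity at most one. None has complexity zero, because $D^4$ is the only acyclic 4-manifold of shadow complexity zero [Nao17]. ∎

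### 3.2. The case of two true vertices

**Lemma 3.4.** *We have $B(l,m,n)\cong W(2m,2n;l)$.*

*Proof.* Take the diagram from Section 2.2, and merge its two 0-handles along one of the 1-handles joining them. This puts the two planar pictures side by side.

All feet are identified by mirror symmetries, so we pass to dotted circles as in Lemma 3.2. We obtain $U$, the knot $K(0,0)$ with framing $l$, and a dotted circle around each band. These last two circles have meridians framed $m$ and $n$. Canceling them twists the bands and leaves the framing $l$ unchanged. ∎

We let $f_{(m,n)}$ be the dot-zero exchange of $W(2m,2n;0)$.

*Proof of Theorem 1.4.* (1) If $m=0$, the part of $K=K(2m,2n)$ above the lower box shrinks along the cylinder to a cap on that box, which then untwists. So $K$ is a meridian of $U$ and $B(l,0,n)\cong D^4$. The case $n=0$ is symmetric.

Suppose $mn\neq0$. By Lemma 3.4 we need only show that the boundary is not $S^3$. If it were, then $X=(S^1\times S^2)\setminus K$ would be the complement of the belt circle in $S^3$, and (F5) would give $\pi_1(X)\cong\mathbb Z$.

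Cut $X$ along two thrice-punctured spheres that separate the boxes in Figure 2. The piece containing the box $2m$ is $S^2\times[0,1]$ minus three arcs. Deleting the straight arc at level 3 leaves $\mathbb R^2\times[0,1]$, and the other two arcs are the edges of the band.

By the Wirtinger presentation, the group of this piece is free on the meridians $x,y$ above the box. The meridians below the box are $wxw^{-1}$ and $wyw^{-1}$, where $w=(xy)^{\pm m}$. So free bases for the groups of the left and right punctured spheres map to

$$(x,\ wxw^{-1})\qquad\text{and}\qquad(y,\ wyw^{-1}).$$

Since $m\ne0$, neither pair commutes. Two non-commuting elements of a free group generate a free group of rank two, so both maps are injective.

The same holds for the other piece because $n\ne0$. By van Kampen's theorem, $\pi_1(X)$ is the group of a graph of groups with injective edge maps. It therefore contains a free group of rank two, and the boundary is not $S^3$.

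(2) Apply Lemmas 3.4 and 3.3 with $(p,q)=(2m,2n)$. ∎

**Remark 3.5.** As in [Nao18], the involutions are defined by the diagrams left after canceling the handles of the one-sided regions. We have compared our diagrams with that paper through its stated framings, writhes and cusp numbers, all of which agree, rather than through its drawings.
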